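\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The exact range of stability for smooth pointed curves]
{The exact range of linearizations for GIT stability of smooth weighted pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Mumford \cite{Mum} and Gieseker \cite{G} proved that a smooth curve of positive genus $g$, embedded by a complete linear system of degree $d\geq 2g+1$, is GIT stable. Once the curve carries marked points, the answer depends on how much weight the linearization gives to each point. Baldwin and Swinarski \cite{BS} treated linearizations adapted to the construction of $\overline{M}_{g,n}$ by induction on $g$ and $n$. Swinarski \cite[Theorem 7.1]{Sw} gave a direct proof for smooth curves with distinct marked points. It requires each weight to be less than $1/2$, imposes a further condition on the degree or on the total weight, and applies to the $m^{th}$ Hilbert point for certain large $m$. Li and Wang \cite{LW} later found a criterion for Chow stability of nodal curves of large degree, with weight at most $1/2$ at each point.

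This paper determines all of the linearizations for which the conclusion of Swinarski's theorem holds. For every $g\geq1$, every $d\geq 2g+1$ and every $n$, I give a finite list of linear inequalities in the weights which is necessary and sufficient for asymptotic Hilbert stability of all smooth curves with distinct marked points. In the range of interest for moduli spaces only one inequality per point survives. In large degree that inequality decides stability of the $m^{th}$ Hilbert point for every $m\geq 2$.

\section*{Introduction}

We work over $\C$. Fix $g\geq 1$ and $d\geq 2g+1$, and put
\[ N=d-g,\qquad e=d-2g. \]
By a \emph{pointed curve} we mean a smooth connected genus $g$ curve $C\subset\Pro^N$, embedded by a complete linear system $|L|$ of degree $d$, together with points $P_1,\ldots,P_n\in C$. Fix rational weights $w_1\geq\cdots\geq w_n\geq0$, and set $w_i=0$ for $i>n$. We call the pointed curve \emph{$m$-stable} if it is $SL(N+1)$-stable when we use the $m^{th}$ Hilbert point of $C$ and linearize $P_i$ in degree $m_i'=m(m-1)w_i$. Thus $w_i$ plays the role of $\gamma b_i$ in \cite{Sw}. Write
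\[ w=\sum w_i,\qquad w(Q)=\sum_{P_i=Q}w_i,\qquad \mu=\frac{d+w}{N+1}. \]

The inequalities are built from the numbers
\[ M(k,q)=\mu\rho(k)-k+\frac q2-(w_1+\cdots+w_q),\qquad
\rho(k)=\min\Big\{k,\Big\lceil\frac{k+e}{2}\Big\rceil\Big\}. \]
One should think of $M(k,q)$ as the worst contribution to stability of a base locus of degree $k$ supported at $q$ points. Put
\[ \cK=\{e+2,e+4,\ldots,d\},\qquad \Sigma_q=\sum_{k\in\cK}M(k,q),\qquad S=\sum_{k=1}^dM(k,1). \]
Here is the list.
\begin{itemize}
\item[(A)] $w_1+\frac12<\mu$.
\item[(B)] $w_1+\cdots+w_k+\frac k2<\mu\,\frac{k+e}{2}$ for every $k\in\cK$.
\item[(C)] Whenever $k'<q<k''$, with $k'\in\{1\}\cup\cK$ and $q+1,k''\in\cK$,
\[ M(k',k')+M(q+1,q)+M(q+3,q)+\cdots+M(k'',q)>0. \]
\item[(D)] If $e=1$, then $S>0$ and $\Sigma_3>0$. If $e=2$, then $S>0$ and $M(2,2)+\Sigma_2>0$. If $e=3$, then $M(2,2)+\Sigma_3>0$. If $e\geq 4$ there is no condition.
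\end{itemize}

The results, stated formally in Section \ref{main}, are as follows.
\begin{itemize}
\item All pointed curves with distinct marked points are $m$-stable for all large $m$ if and only if (A)--(D) hold, and the bound on $m$ is explicit (Theorem \ref{exact}). When an inequality fails, some curve with a $g^1_2$ is not $m$-stable for any $m$.
\item If $d\geq 2g+4$ and $d\geq 2g-2+w$, then a given pointed curve, whose points may collide, is $m$-stable for large $m$ if and only if
\[ w(Q)+\tfrac12<\mu\quad\mbox{for every } Q\in C \]
(Theorem \ref{pointwise}).
\item If $d\geq 20\mu g$, the same criterion holds for every $m\geq2$. For $d\geq\max\{40g,\,2g-2+\frac32n\}$ it holds for every $m\geq 2$ with no hypothesis on the weights (Theorem \ref{everym}).
\end{itemize}
The restriction $d\geq 2g+1$ is the natural one. In Section \ref{remarks} we will see unstable curves of degree $2g$ with two points of small weight, and unstable curves of degree $2g-1$ with no marked points.

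Two special cases with large weights have been studied before. Giansiracusa, Jensen and Moon \cite{GJM} treat rational normal curves, which is why I assume $g\geq1$. Goodwin \cite{Go} finds the walls for pointed plane cubics; for $(g,d)=(1,3)$, the three inequalities in (C) and (D) are his walls of types $A_3$, $A_2$ and $D_4$. For small $m$, the closest work I know concerns unpointed curves which have many automorphisms \cite{MS} or are general and (bi)canonically embedded \cite{AFS}.

The paper is organized as follows. Section \ref{setup} states the numerical criterion, and Section \ref{review} recalls the Newton polygons of a 1-PS. Section \ref{examples} gives the examples which force (A)--(D). Section \ref{chains} contains the main new idea: convexity of the polygons reduces the problem to finitely many \emph{chains} of base loci, each of which exceeds the previous one by a reduced divisor. The resulting combinatorial problem is solved in Section \ref{bounding}. Section \ref{discrepancy} compares the Hilbert weight with its limit as $m\to\infty$, using residues on a hyperplane section. The theorems are assembled in Section \ref{main}.

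We will use the abbreviations
\[ \lambda=\mu-1,\qquad \eta=2-\mu,\qquad s_i=\mu-\tfrac12-w_i,\qquad s(Q)=\mu-\tfrac12-w(Q), \]
and $x^+=\max\{x,0\}$. Note that $\lambda\geq 0$, and that $\mu\leq2$ exactly when $d\geq 2g-2+w$.

\section{The GIT setup}\label{setup}

\subsection{The parameter spaces and linearizations}
Let $V=H^0(C,L)$. Since $d\geq 2g+1$, the map $\Sym^mV\to H^0(C,L^m)$ is surjective for every $m\geq1$ \cite{MumQ}. So for each $m\geq 2$ a pointed curve defines a point of $\mathrm{Gr}\times(\Pro^N)^n$, where $\mathrm{Gr}$ is the Grassmannian of $(md+1-g)$-dimensional quotients of $\Sym^mV$. We use the fractional linearization $\mathcal{O}(1;m_1',\ldots,m_n')$. For large $m$ this is the GIT problem on the incidence locus in \cite[\S1.1]{Sw}. The normalization there is $m_i'=m^2w_i$; see the remark after Theorem \ref{exact}.

\subsection{The numerical criterion}
After shifting its weights, a nontrivial 1-PS is given by a basis $x_0,\ldots,x_N$ of $V$ and integers $r_j\geq 0$ with minimum $0$ and maximum $r>0$. For real $t\geq0$ let $F_t$ be the span of the $x_j$ with $r_j\leq t$. Let $W_m$ be the least weight of a monomial basis of $H^0(C,L^m)$. Equivalently, $W_m$ is the integral over $t\geq 0$ of the codimension of the span of the monomials of weight at most $t$. In particular $W_1=\sum r_j$. Let $h(Q)$ be the least weight of an $x_j$ which does not vanish at $Q$.

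The Hilbert--Mumford criterion, in the form of \cite[\S1.2]{Sw}, asks that
\[ W_m+\sum m_i'h(P_i)<\Big(m(md+1-g)+\sum m_i'\Big)\frac{W_1}{N+1}. \]
Since $m(md+1-g)=m(N+1)+m(m-1)d$, the pointed curve is $m$-stable (respectively $m$-semistable) if and only if
\begin{equation}\label{Hm}
\cH_m:=\mu W_1-\sum w_ih(P_i)-\frac{W_m-mW_1}{m(m-1)}
\end{equation}
is positive (respectively nonnegative) for every 1-PS. This depends on the marked points only through the function $w(Q)$. Hence points which collide may be replaced by a single point carrying their total weight.

\section{A review of the earlier estimates}\label{review}

\subsection{Newton polygons}
For $Q\in C$ let $t_Q$ be the largest convex nonincreasing function on $[0,\infty)$ with $t_Q(\ord_Qx_j)\leq r_j$ for all $j$. These are the Newton polygons of \cite[\S2]{LW}, and they are the lower envelopes whose use is proposed in \cite[\S8.3]{Sw}. The function $t_Q$ is linear between consecutive integers, and $t_Q(0)=h(Q)$. It first vanishes at $c_Q$, the multiplicity of $Q$ in the base locus of $F_0$, and $\sum c_Q\leq d$. Put
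\[ A=\sum_Q\int_0^\infty t_Q,\qquad T=\sum_Qt_Q(0),\qquad \alpha_{Q,j}=t_Q(j)-t_Q(j+1). \]
The \emph{steps} $\alpha_{Q,j}$ are nonincreasing in $j$. The trapezoid rule gives
\begin{equation}\label{trap}
\sum_Q\sum_{j\geq0}t_Q(j)=A+\frac T2,\qquad \sum_Q\sum_{j\geq0}j\,\alpha_{Q,j}=A-\frac T2.
\end{equation}
Define
\[ \cC=\mu W_1-\sum w_ih(P_i)-A. \]
By \cite[Theorem 2.9]{Mum} and \cite[\S2]{LW}, $2\cC$ is the Hilbert--Mumford weight of the Chow point of the pointed curve, with $P_i$ linearized in degree $2w_i$. So we call the pointed curve \emph{Chow stable} if $\cC>0$ for every 1-PS.

\subsection{Relating degrees and codimensions}
For an effective divisor $E$ let $\#E$ be the number of points in its support, let $w(E)$ be the sum of $w(Q)$ over these points, and put
\[ M(E)=\mu\codim H^0(L-E)-\deg E+\tfrac12\#E-w(E). \]
Suppose that $H^0(L-E)\neq0$, and let $k=\deg E$. If $L-E$ is nonspecial, the codimension is $k$. Otherwise Clifford's Theorem shows that it is at least $N-\frac{d-k}2=\frac{k+e}2$. This dichotomy is the one used in \cite{Mum}, \cite{G} and \cite{Sw}. If the marked points are distinct, it yields
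\begin{equation}\label{cliff}
M(E)\geq M(\deg E,\#E).
\end{equation}

Now let $E_t=\sum_Q\#\{j\geq0:t_Q(j)>t\}\,Q$, where $j$ runs over integers. If $r_j\leq t$ then $t_Q(\ord_Qx_j)\leq t$, so $F_t\subset H^0(L-E_t)$. The integrals over $t\geq0$ of $\deg E_t$, $\#E_t$ and $w(E_t)$ are $A+T/2$, $T$ and $\sum w_ih(P_i)$. Therefore
\begin{equation}\label{levels}
\cC=\mu Y+\int_0^\infty M(E_t)\,dt,\qquad
Y:=\int_0^\infty\dim\big(H^0(L-E_t)/F_t\big)\,dt\geq 0.
\end{equation}

\section{Why the inequalities are needed}\label{examples}

\subsection{A supply of one parameter subgroups}

\begin{lemma}\label{test}
Let $0=D_0<D_1<\cdots<D_\ell$ be divisors with $H^0(L-D_\ell)\neq0$, where $\ell\geq1$. Suppose that each $D_{i+1}-D_i$ is reduced and contains every multiple point of $D_i$. Then there is a 1-PS for which $\cC$, and $\cH_m$ for every $m\geq2$, are at most $\sum_{i=1}^\ell M(D_i)$.
\end{lemma}

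\begin{proof}
Write $D^t=D_{\ell-\lfloor t\rfloor}$ for $t<\ell$ and $D^t=0$ for $t\geq\ell$. Take a 1-PS with $F_t=H^0(L-D^t)$. Let $f_Q$ be the piecewise linear function with $f_Q(j)=\#\{i:\mult_QD_i>j\}$ at integers $j\geq 0$. The difference $f_Q(j)-f_Q(j+1)$ counts the $D_i$ in which $Q$ has multiplicity $j+1$. No multiplicity is skipped and none greater than one is repeated, so $f_Q$ is convex. Also $f_Q(\ord_Qx_j)\leq r_j$, so $f_Q\leq t_Q$.

Define $A'$ and $T'$ from the $f_Q$ as $A$ and $T$ were defined from the $t_Q$. Then
\[ \sum M(D_i)=\mu W_1-\sum w_if_{P_i}(0)-A'\geq\cC, \]
and Riemann--Roch gives $W_1=A'+T'/2-\int h^1(L-D^t)\,dt$.

By convexity, a degree $m$ monomial of weight at most $mt$ vanishes on
\[ \tilde D^t=\sum_Q\#\{j\geq0:f_Q(j/m)>t\}\,Q. \]
Since $\tilde D^t\leq mD^t$ and $L-D^t$ is effective, $h^1(mL-\tilde D^t)\leq h^1(L-D^t)$. Hence
\[ W_m\geq m\int_0^\infty\big(\deg\tilde D^t-h^1(L-D^t)\big)\,dt=m(m-1)A'+mW_1, \]
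where we used $\int\deg \tilde D^t\,dt=mA'+T'/2$. Substitute this into (\ref{Hm}).
\end{proof}

\subsection{The examples}

\begin{proposition}\label{necessary}
If one of (A)--(D) fails, there is a pointed curve with distinct marked points which is not Chow stable and is not $m$-stable for any $m\geq 2$.
\end{proposition}

\begin{proof}
Let $C$ have a degree two map to $\Pro^1$, with fibre class $G$. We will choose distinct points $P_1,P_2,\ldots$, of which those with index greater than $n$ are unmarked. Suppose that $D$ has degree $k$ and support $\{P_1,\ldots,P_q\}$. If $k\leq e+1$, or if $L-D-\lfloor\frac{d-k}2\rfloor G$ is effective, then $\codim H^0(L-D)\leq\rho(k)$, and so $M(D)\leq M(k,q)$. Every divisor below is of this kind, and each sequence satisfies the hypotheses of Lemma \ref{test}.

(A) This says $M(1,1)>0$. Take $D_1=P_1$ and any $L$.

(B) This says $M(k,k)>0$. Take $D_1=P_1+\cdots+P_k$ and $L=D_1+\frac{d-k}2G$.

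(C) Let $P_1+P_q$ be a fibre. If $k'>1$, then $q-1-k'$ is even, and we also let $P_{k'+1}+\cdots+P_{q-1}$ be a sum of fibres. Take
\[ D_1=P_1+\cdots+P_{k'},\qquad D_2=2P_1+P_2+\cdots+P_q, \]
and $D_{i+1}=D_i+P_1+P_q$ for $i\geq2$, stopping in degree $k''$. Let $L=D_\ell+\frac{d-k''}2G$.

(D) For $S$, let $P_1$ be a ramification point, let $D_i=iP_1$ for $i\leq d$, and let $L=dP_1$. For the other inequalities let $G_0=P_1+P_2$ be a fibre. Take $L=D_\ell$ and the sequence
\[
\begin{array}{ll}
P_3+G_0,\ P_3+2G_0,\ \ldots,\ P_3+gG_0 & \mbox{if } e=1,\\
G_0,\ 2G_0,\ \ldots,\ (g+1)G_0 & \mbox{if } e=2,\\
G_0,\ P_3+2G_0,\ \ldots,\ P_3+(g+1)G_0 & \mbox{if } e=3.
\end{array}
\]
In every case $\sum M(D_i)$ is at most the quantity which the inequality asserts to be positive.
\end{proof}

\section{Chains}\label{chains}

Individual values $M(E_t)$ in (\ref{levels}) may be negative. Convexity, however, forces $E_t$ to spend at least as much time at small divisors as at large ones. The next lemma makes this precise.

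\begin{definition}
A \emph{chain} is a nonempty sequence of pairs of integers $(k_1,q_1),\ldots,(k_\ell,q_\ell)$ with
\[ 0=k_0<k_1<\cdots<k_\ell\leq d,\qquad q_1\leq\cdots\leq q_\ell,\qquad k_i-k_{i-1}\leq q_i\leq k_i. \]
The term $(k_i,q_i)$ has \emph{degree} $k_i$ and \emph{value} $M(k_i,q_i)$. The \emph{sum} of the chain is the sum of these values, and $\Phi$ denotes the least sum of any chain.
\end{definition}

\begin{lemma}\label{chainlemma}
Suppose that $\Phi>0$ and that the marked points are distinct. Then every 1-PS satisfies $\cC\geq\min\{1,\Phi/d\}\,r$.
\end{lemma}

\begin{proof}
List the positive numbers $t_Q(j)$, with repetition, as $u_1\geq\cdots\geq u_\kappa$, and put $u_k=0$ for $k>\kappa$. Let $Q_k$ be the point to which $u_k$ belongs. Set $D_k=Q_1+\cdots+Q_k$, $M_k=M(k,\#D_k)$ and $\nu_k=u_k-u_{k+1}$. We have $E_t=D_k$ for $u_{k+1}\leq t<u_k$, so (\ref{cliff}) and (\ref{levels}) give $\cC\geq Y+\sum\nu_kM_k$. For $u_1\leq t<r$ we have $E_t=0$ and $F_t\neq V$, so $r\leq u_1+Y$. It is therefore enough to assume $\kappa\geq1$ and prove
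\begin{equation}\label{goal}
\sum_{k=1}^\kappa\nu_kM_k\geq\Phi u_1/d.
\end{equation}

Let $I_k$ be the set of $i$ with $0\leq i<k$ for which $D_k-D_i$ is reduced. This is an interval ending at $k-1$. Define
\[ \Phi_0=0,\qquad \Phi_k=M_k+\min_{i\in I_k}\Phi_i\quad(1\leq k\leq\kappa). \]
For $k\geq1$ the number $\Phi_k$ is the sum of a chain, so $\Phi_k\geq\Phi$. With $J_y=\{k:\Phi_k>y\}$ we obtain
\[ \sum\nu_kM_k=\int_0^\infty\Big(\sum_{k\in J_y}\nu_k-\sum_{k:\,I_k\subset J_y}\nu_k\Big)\,dy. \]

The integrand is a sum over the maximal intervals $[a,c]$ of $J_y$. Fix one. Let $j>a$ be the least index for which $D_j-D_{a-1}$ is not reduced, or $j=\kappa+1$ if there is none. Then $I_k\subset[a,c]$ exactly when $j\leq k\leq c+1$. If $j>c+1$ the contribution of $[a,c]$ is clearly nonnegative. Otherwise it equals
\[ u_a-u_j-\nu_{c+1}. \]
This too is clearly nonnegative if $c=\kappa$. If $c<\kappa$, the point $Q=Q_j$ also occurs among $Q_a,\ldots,Q_{j-1}$, so $u_a-u_j$ is at least the step of $t_Q$ which ends at the value $u_j$. The interval $[u_{c+2},u_{c+1}]$ lies below $u_j$, between two consecutive values $t_Q(i+1)$ and $t_Q(i)$. Thus $\nu_{c+1}$ is at most a later step of $t_Q$, and the contribution is nonnegative by convexity.

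For $y<\Phi$ we have $J_y=[1,\kappa]$, and the integrand is $u_1-u_j$. Either $u_j=0$, or $u_j=t_Q(1)\leq(d-1)\alpha_{Q,0}\leq(d-1)(u_1-u_j)$. In both cases $u_1-u_j\geq u_1/d$, which proves (\ref{goal}).
\end{proof}

\section{Bounding the sum of a chain}\label{bounding}

We now show that (A)--(D) imply $\Phi>0$. The following facts are immediate from the definition of $M(k,q)$.
\begin{align}
M(k,q)&=\lambda(k-q)+s_1+\cdots+s_q &&\mbox{for }k\leq e+1,\label{F1}\\
M(k-1,q)&=M(k,q)+1,\quad M(k-2,q)=M(k,q)+\eta &&\mbox{for }k\in\cK,\label{F2}\\
M(d,q)&=\tfrac q2-\mu+\textstyle\sum_{i>q}w_i\geq \tfrac q2-\mu,\label{F3}\\
M(k,q)&=M(k,q-1)+\tfrac12-w_q.\label{F4}
\end{align}
Condition (A) says that every $s_i$ is positive. It implies that each term of degree at most $e+1$ has positive value.

\subsection{The case $\mu\geq2$}

\begin{proposition}\label{heavy}
If $\mu\geq2$ and (A), (B) and (C) hold, then $\Phi>0$.
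\end{proposition}

\begin{proof}
For $k\geq2$ outside $\cK$ we have $M(k,k)=M(k-1,k-1)+s_k$. So by (A) and (B),
\begin{equation}\label{reduced}
M(k,k)\geq M(k',k')>0,
\end{equation}
where $k'$ is the largest element of $\{1\}\cup\cK$ not exceeding $k$. Since $\mu\geq2$, we always have $M(k+2,q)\geq M(k,q)$.

Suppose that a term $(k,q)$ has value at most $0$. Then $k-q$ is odd and $M(q+1,q)\leq0$. This forces $q+1\in\cK$, since otherwise $M(q+1,q)=M(q,q)+\lambda$. By (\ref{F2}) and (\ref{F4}),
\begin{align*}
M(q+1,q)&=M(q+1,q+1)+w_{q+1}-\tfrac12\\
&=M(q-1,q-1)+(\mu-2)+\tfrac12-w_q.
\end{align*}
Hence $w_q>\frac12>w_{q+1}$, and this determines $q$.

So if a chain has terms of nonpositive value, they are among
\[ (q+1,q),\ (q+3,q),\ \ldots,\ (k'',q), \]
where $k''$ is the largest of their degrees. All the pairs in this list have nonpositive value. The first term of the chain is $(k_1,k_1)$ with $k_1\leq q$. By (\ref{reduced}) its value is at least $M(k',k')$ for some $k'\in\{1\}\cup\cK$ with $k'<q$. The sum of the chain is therefore at least the left hand side of (C).
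\end{proof}

\subsection{The case $\mu<2$}
Throughout this subsection we assume (A) and $\mu<2$, so that $0<\eta=1-\lambda\leq1$. By (\ref{F2}), the numbers $M(k,q)$ for $k\in\{e\}\cup\cK$ form a decreasing arithmetic progression. Hence
\begin{align}
\Sigma_q&=\tfrac{g-1}2\big(M(e,q)+M(d,q)\big)+M(d,q)\label{avg1}\\
&=\tfrac g2\big(M(e,q)-\eta+M(d,q)\big).\label{avg2}
\end{align}
By (\ref{F3}), $M(d,2)\geq-\lambda$ and $M(d,3)\geq\frac12-\lambda$. We deduce:
\begin{align}
M(e,2)>\lambda\ &\Longrightarrow\ \Sigma_2\geq-\lambda,\label{two}\\
M(e,3)>\lambda\ &\Longrightarrow\ \Sigma_3>0.\label{three}
\end{align}
The first follows from (\ref{avg1}). The second is clear if $M(d,3)>0$; otherwise $\lambda\geq\frac12$, and it follows from (\ref{avg2}).

Call a chain \emph{normal} if its last term is $(d,2)$ or $(d,3)$. Consecutive degrees in a normal chain differ by at most $3$. The next lemma says that such a chain gains nothing by skipping degrees in $\cK$.

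\begin{lemma}\label{cover}
Let $p\in\{2,3\}$ and $k_*\in\cK$. Put $f(k)=\min\{1,M(k,p)\}$ and $R=\sum f(k)$, summed over $k\in\cK$ with $k\geq k_*$.
\begin{enumerate}
\item Either $R>0$, or $R=\sum M(k,p)$, summed over the same $k$.
\item Suppose that each term $(k,q)$ of degree at least $k_*$ in a normal chain satisfies $M(k,q)\geq M(k,p)$. Then the values of these terms add up to at least $R$, unless the chain jumps from degree $k_*-1$ to degree $k_*+2$. In that case they add up to at least $R-f(k_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $M(k_*,p)>1$ and $M(d,p)<0$. Read the progression backwards from $k=d$. It starts at or above $-\lambda$ and rises in steps of $1-\lambda$. Its first member which is at least $\lambda$ is less than $1$, and the members up to that one have nonnegative sum. The remaining $f(k)$ are positive and include $f(k_*)$.

(2) A term of degree $k\in\cK$ has value at least $f(k)$. A term of degree $k>k_*$ outside $\cK$ has value at least $x+1$, where $x=M(k+1,p)>-1$. Whatever the sign of $x$, we have $x+1\geq f(k+1)^++f(k-1)^+$, because $f(k-1)=\min\{1,x+\eta\}$. So this term pays for both of its neighbours in $\cK$. Finally, each $k\in\cK$ is either a degree of the chain or adjacent to one. For $k\geq k_*$ that degree can be taken to be at least $k_*$, except when $k=k_*$ and the stated jump occurs.
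\end{proof}

\begin{proposition}\label{light}
Suppose that $\mu<2$, that (A) and (D) hold, and that
\begin{equation}\label{Cprime}
s_1+\Sigma_{e+1}>0\quad\mbox{if } e\leq2.
\end{equation}
Then $\Phi>0$.
\end{proposition}

Note that (\ref{Cprime}) is the case $k'=1$, $q=e+1$, $k''=d$ of (C).

\begin{proof}
Let $S(k)=M(1,1)+\cdots+M(k,1)$. We first claim that
\begin{equation}\label{onepoint}
S(k)>0\quad\mbox{for }k\in\{e\}\cup\cK.
\end{equation}
For $k\in\cK$ the difference $S(k)-S(k-2)=2M(k,1)+1$ decreases with $k$. As $S(e)>0$, it is enough to check that $S=S(d)>0$. For $e\leq2$ this is part of (D). For $e\geq3$, (\ref{F4}), (\ref{F1}) and (\ref{two}) give $S\geq S(e)+2\Sigma_2>3\lambda-2\lambda\geq0$.

Suppose that some chain has nonpositive sum. After deleting terms from the end, we may assume that its last term $(k,q)$ has nonpositive value. Then $k\geq e+2$, and $q\leq3$ by (\ref{F2}) and (\ref{F3}). If $q=1$ the sum is $S(k)$. This contradicts (\ref{onepoint}): either $k\in\cK$, or $M(k+1,1)<0$ and $S(k)>S(k+1)$. So $q\in\{2,3\}$. Then $k\in\cK$, since otherwise $M(k,q)\geq1-\lambda$. Appending $(k+2,q),\ldots,(d,q)$ does not increase the sum.

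It therefore suffices to show that each normal chain has positive sum. Let $c\geq0$ be the number of its terms with $q=1$. These terms are $(1,1),\ldots,(c,1)$. Let $(\bar k,\bar q)$ be its first term of degree at least $e+2$.

\smallskip
{\it Case 1: $c\leq e+1$, $\bar q=2$ and $w_3\leq\frac12$.}
Let $\Theta$ be the sum of the values of the terms preceding $(\bar k,\bar q)$. The last of these terms has degree $e$ or $e+1$ and has $q\leq 2$, so $\Theta\geq s_1>0$. By Lemma \ref{cover} with $p=2$ and $k_*=e+2$, it is enough to show that $\Theta+\Sigma_2>0$.

For $e=1$ this follows from (\ref{Cprime}). For $e=2$ and $\Theta\geq M(2,2)$ it follows from (D). In the remaining cases the last preceding term is not $(2,2)$, so it has $k>q$, and $\Theta>\lambda$ by (\ref{F1}). Moreover $M(e,2)>\lambda$: for $e=2$ because $M(2,2)>\Theta$, and for $e\geq3$ by (\ref{F1}). Now apply (\ref{two}).

\smallskip
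{\it Case 2: $c\leq e+1$, and $\bar q=3$ or $w_3>\frac12$.}
Lemma \ref{cover} applies with $p=3$ and $k_*=e+2$. Let $\Theta\geq0$ be the sum of the values of the terms of degree at most $e$, increased by $\min\{M(e+1,q),\frac{q-1}2\}$ if the chain has a term $(e+1,q)$. By (\ref{F2}) and (\ref{F4}), $M(e+1,q)\geq M(e+2,3)+\frac{q-1}{2}$. So, whether or not the exceptional jump occurs, the sum of the chain is at least $\Theta+R$. It is enough to show that $\Theta+\Sigma_3>0$.

For $e=1$ this follows from (D). If $M(e,3)>\lambda$, which is automatic for $e\geq4$, it follows from (\ref{three}). So assume $e\in\{2,3\}$ and $M(e,3)\leq\lambda$, that is, $s_1+s_2+s_3\leq(4-e)\lambda$. As $s_1\leq s_2\leq s_3$, this gives $M(e-1,e-1)<\lambda<1$. By (\ref{F1}), every term of degree $e-1$, $e$ or $e+1$ then has value at least $M(e-1,e-1)$. The chain has a term of degree $e-1$ or $e$, or else it has the term $(e+1,3)$. Either way $\Theta\geq M(e-1,e-1)$. We conclude by (\ref{Cprime}) if $e=2$ and by (D) if $e=3$.

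\smallskip
{\it Case 3: $c\geq e+2$.}
If $w_2\geq\frac12$, replace $(k,1)$ by $(k,2)$ for $2\leq k\leq c$. This does not increase the sum, and it leads to Case 1 or Case 2. So assume $w_2<\frac12$.

We can arrange that $c\in\cK$ without increasing the sum. Indeed, suppose $c\notin\cK$. If the next term has degree $c+1$, replace it by $(c+1,1)$. Otherwise replace $(c,1)$ by $(c+1,2)$, which has smaller value by (\ref{F2}) and (\ref{F4}).

If now $c=d$, the sum is $S>0$. If not, apply Lemma \ref{cover} with $p=2$ and $k_*=c+2$. A term of degree $c+1$, if present, has positive value greater than $f(c+2)$. So the sum of the chain is at least $S(c)+R$. Thus it is positive, or it is at least
\[ \Xi(c):=S(c)+\sum_{k\in\cK,\ k>c}M(k,2). \]
For $k\in\cK$ the difference $\Xi(k)-\Xi(k-2)=M(k,1)+\frac12+w_2$ decreases with $k$. Hence $\Xi(c)\geq\min\{\Xi(e),\Xi(d)\}$. But $\Xi(d)=S>0$, and $\Xi(e)$ is the sum of a normal chain covered by Case 1 or Case 2.
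\end{proof}

\section{The discrepancy between the Hilbert and Chow weights}\label{discrepancy}

We compare $\cH_m$ with $\cC$ by Castelnuovo's method of restricting to a general hyperplane section, carried out over a discrete valuation ring. Multiplying the $r_j$ by a positive integer, we may assume that all the $t_Q(j)$ are integers.

By Bertini's Theorem, the divisor of a general element of $F_0$ is $\sum c_QQ$ plus distinct points outside the base locus. We index its $d$ zeros by \emph{slots} $a=(Q,j)$. Here $0\leq j<c_Q$ at a base point $Q$, and $j=0$ at each of the other zeros. Write $\alpha_a=\alpha_{Q,j}$, which is $0$ for slots of the second kind. Put
\[ X=W_1-A-T/2. \]

\begin{proposition}\label{compare}
There are integers $0\leq\tau\leq2r$ and $0\leq Z\leq X+g\tau$ with the following properties.
\begin{enumerate}
\item $\cH_m\geq\cC-g\tau/m$ for every $m\geq2$.
\item There are an effective canonical divisor $\sum o_QQ$ and a set $\cU$ of slots, omitting at most $4g-2$ of them, such that
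\[ \sum_{a=(Q,j)\in\cU}\big(\tau-(1+o_Q)\alpha_a\big)^+\leq2Z. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O=\C[[\pi]]$, with valuation $v$ and fraction field $\mathbb{K}$. For two lattices in the same $\mathbb{K}$-vector space, let $[\Lambda:\Lambda']$ be the length of $\Lambda/(\Lambda\cap\Lambda')$ minus that of $\Lambda'/(\Lambda\cap\Lambda')$. Let $R_1\subset V\otimes O$ be spanned by the $\pi^{r_i}x_i$, and let $R_m\subset H^0(C,L^m)\otimes O$ be spanned by their $m$-fold products. Then $R_m$ has colength $W_m$.

\smallskip
{\it Step 1: the hyperplane section.}
Let $\sigma$ be a general $\C$-linear combination of the $\pi^{r_i}x_i$. Its zero scheme $\Gamma\subset C\times\operatorname{Spec}O$ is finite and flat of degree $d$ over $O$. We define the slots using $\sigma\bmod\pi$. Each simple zero outside the base locus lifts to a section $p_a$ of $\Gamma$.

Let $z$ be a local coordinate at a base point $Q$, and consider an edge of $t_Q$ of slope $-\alpha<0$. Substitute $z=\pi^\alpha\zeta$ in $\sigma$. The coefficient of the lowest power of $\pi$ is a general linear combination of the monomials $\zeta^{\ord_Qx_i}$ belonging to that edge. Its nonzero roots are simple, and their number is the width of the edge. By Hensel's Lemma, $\Gamma$ is therefore a union of $d$ distinct sections $p_a$, one for each slot. Over a base point their coordinates $z_a$ satisfy
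\begin{equation}\label{roots}
v(z_a)=\alpha_a,\qquad v(z_a-z_{a'})=\min\{\alpha_a,\alpha_{a'}\}\quad(a\neq a').
\end{equation}
Evaluation at the $p_a$ embeds $H^0(\mathcal{O}_\Gamma)$ in $O^d$. By the Vandermonde determinant, (\ref{roots}) and (\ref{trap}), the colength is $\sum j\alpha_{Q,j}=A-T/2$.

The least valuation of an element of $R_1$ at $p_a$ is $t_Q(j)+j\alpha_a$. Choose $\sigma'\in R_1$ attaining it for every $a$. These valuations add up to $2A$. Restrict to $\Gamma$ and divide by powers of $\sigma'$ to define
\[ \Lambda_m=H^0(\Gamma,L^m)/\sigma'^m\subset\mathbb{K}^d,\qquad B_m=(R_m|_\Gamma)/\sigma'^m\subset O^d. \]
Both sequences increase with $m$, and
\begin{equation}\label{index}
[\Lambda_m:O^d]=(2m-1)A+T/2.
\end{equation}

\smallskip
{\it Step 2: the definition of $\tau$, and part (1).}
Let $H=H^1(C,\mathcal{O}_C)\otimes O$. As $L$ is nonspecial, there is an exact sequence
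\[ 0\to U\to\Lambda_1\xrightarrow{\ \varphi\ }H\to0,\qquad U=(V\otimes O)/O\sigma. \]
Since $\sigma\in R_1$, we have $[U:B_1]=W_1$. Extend $\varphi$ linearly to $\mathbb{K}^d$. Every lattice $B\subset\mathbb{K}^d$ satisfies
\begin{equation}\label{split}
[\Lambda_1:B]=[U:B\cap\ker\varphi]+[H:\varphi(B)].
\end{equation}
Let $\tau$ be the least nonnegative integer with $\pi^\tau H\subset\varphi(B_2)$. Because $\Sym^2V$ surjects onto $H^0(C,L^2)$, we have $B_2\supset\pi^{2r}\Lambda_2\supset\pi^{2r}\Lambda_1$, so $\tau\leq2r$. By (\ref{split}), $[\Lambda_1:B_2]\leq W_1+g\tau$.

For $m\geq2$, restriction to $\Gamma$ maps $H^0(C,L^m)\otimes O$ onto $H^0(\Gamma,L^m)$, with kernel $\sigma H^0(C,L^{m-1})\otimes O$. Since $\sigma R_{m-1}\subset R_m$ and $B_2\subset B_m$,
\[ W_m-W_{m-1}\leq[\Lambda_m:B_2]\leq 2(m-1)A+W_1+g\tau. \]
Summing gives $W_m\leq m(m-1)A+mW_1+(m-1)g\tau$, which is (1).

Let $\bar B=O^d\cap\ker\varphi$, a direct summand of $O^d$ of corank $g$ which contains $B_1$. Put $Z=[\bar B:B_1]$. Applying (\ref{index}) and (\ref{split}) to $O^d\supset B_2$ gives $A+T/2\leq W_1-Z+g\tau$, that is, $Z\leq X+g\tau$.

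\smallskip
{\it Step 3: a residue pairing.}
Part (2) is trivial if $\tau=0$, so let $\tau>0$. By the theory of elementary divisors and Serre duality, there is $\omega\in H^0(C,\omega_C)\otimes O$, nonzero modulo $\pi$, which pairs $\varphi(B_2)$ into $\pi^\tau O$. Up to sign,
\[ \langle\varphi(b),\omega\rangle=\sum_a\theta_ab_a,\qquad \theta_a=\operatorname{Res}_{p_a}\frac{\sigma'\omega}{\sigma}. \]
So the bilinear form $\sum\theta_ab_ab'_a$ vanishes modulo $\pi^\tau$ on $B_1\times B_1$.

By Weierstrass preparation and (\ref{roots}), $\partial\sigma/\partial z$ has valuation $j\alpha_a+t_Q(j+1)$ at $p_a$. Let $\sum o_QQ$ be the divisor of $\omega\bmod\pi$. Near $Q$, the function $\omega/dz$ is a unit times $\prod_{i=1}^{o_Q}(z-y_i)$, with the $y_i$ in a finite extension of $O$. Hence
\[ v(\theta_a)=\alpha_a+\sum_iv(z_a-y_i)\geq0. \]
By (\ref{roots}), each $y_i$ satisfies $v(z_a-y_i)>\alpha_a$ for at most one slot $a$ over $Q$. So
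\begin{equation}\label{theta}
v(\theta_a)\leq(1+o_Q)\alpha_a\quad\mbox{for all but at most $2g-2$ slots.}
\end{equation}

The form defines a map $O^d\to\operatorname{Hom}(O^d,O/\pi^\tau)$ with image $\mathcal{M}\cong\bigoplus O/\pi^{n_a}$, where $n_a=(\tau-v(\theta_a))^+$. Restricting the first variable to $\bar B$ replaces $\mathcal{M}$ by a submodule whose quotient is generated by $g$ elements. Restricting the second variable then divides it by a submodule generated by $g$ elements. Each operation lowers every $\dim\pi^i\mathcal{M}/\pi^{i+1}\mathcal{M}$ by at most $g$. So the resulting module has length at least the sum of all but the $2g$ largest $n_a$.

Passing from $\bar B$ to $B_1$ lowers the length by at most $Z$ in each variable, and it leaves the zero module. Hence the sum of all but the $2g$ largest $n_a$ is at most $2Z$. Let $\cU$ omit these $2g$ slots and the exceptions in (\ref{theta}).
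\end{proof}

\section{GIT stability of smooth pointed curves}\label{main}

\subsection{The stability theorem}

\begin{theorem}\label{exact}
Let $g\geq1$, $d\geq2g+1$ and $n\geq0$, and let $w_1\geq\cdots\geq w_n\geq0$ be rational. Consider all smooth genus $g$ curves with $n$ distinct marked points, embedded by complete linear systems of degree $d$. The following are equivalent.
\begin{enumerate}
\item The inequalities (A)--(D) hold.
\item There is an $m_0$ such that all these pointed curves are $m$-stable for all $m>m_0$.
\item Each of them is $m$-stable for at least one $m\geq2$.
\item All of them are Chow stable.
\end{enumerate}
When these conditions hold, $\Phi>0$ and one may take $m_0=2g\max\{1,d/\Phi\}$.
\end{theorem}

\begin{proof}
Assume (1). Propositions \ref{heavy} and \ref{light} give $\Phi>0$, and Lemma \ref{chainlemma} gives (4). By Proposition \ref{compare},
\[ \cH_m\geq\big(\min\{1,\Phi/d\}-2g/m\big)\,r, \]
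which gives (2), and hence (3). Conversely, each of (3) and (4) implies (1) by Proposition \ref{necessary}.
\end{proof}

{\it Remark.} If $p$ is a common denominator of the $w_i$, then $2p(N+1)\Phi$ is an integer, so $m_0=4pgd(N+1)$ suffices. The linearization $m_i'=m^2w_i$ of \cite{Sw} corresponds to the weights $\frac m{m-1}w_i$. Since $\Phi$ is continuous in the weights, (A)--(D) give stability for all large $m$ with that normalization too.

\begin{theorem}\label{pointwise}
Suppose that $d\geq2g+4$ and $d\geq2g-2+w$. Consider any pointed curve, whose marked points need not be distinct. If $w(Q)+\frac12<\mu$ for all $Q\in C$, then it is Chow stable and is $m$-stable for all large $m$. Otherwise it is not Chow stable and is not $m$-stable for any $m\geq2$.
\end{theorem}

\begin{proof}
The second statement is Lemma \ref{test} with $\ell=1$ and $D_1=Q$, as $M(Q)=s(Q)$. For the first, merge the points which collide, so that (A) holds. We have $e\geq4$ and $\mu\leq2$. If $\mu<2$, then $\Phi>0$ by Proposition \ref{light}. If $\mu=2$, then $M(k,q)=M(e,q)=M(d,q)$ for $k\in\cK$. This is positive by (\ref{F1}) when $q\leq4$ and by (\ref{F3}) when $q\geq5$. So every term of every chain has positive value, and again $\Phi>0$. Conclude as in Theorem \ref{exact}.
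\end{proof}

For the weights allowed in \cite{Sw}, no condition on the total weight is needed.

\begin{corollary}\label{half}
Suppose that $d\geq\max\{4,2g+1\}$. Every pointed curve with $w(Q)<\frac12$ for all $Q$ is $m$-stable for all large $m$.
\end{corollary}

\begin{proof}
We may assume that the points are distinct, and we must show $\Phi>0$. If $\mu\geq2$, every $M(k,q)$ is positive because $2\rho(k)\geq k$. If $\mu<2$, we check the hypotheses of Proposition \ref{light}; (A) is clear. Put $\Delta_q=2(w_1+\cdots+w_q)-w$, so that $\Delta_q\leq w$ and $\Delta_q<q/2$. Summation gives
\[ 2S=\mu ge-d\Delta_1,\qquad 2\Sigma_q=g(\lambda e+q-2-\Delta_q). \]
As $(g,e)\neq(1,1)$, we have $\mu ge/d\geq ge/(g+e+1)\geq\frac12$, so $S>0$. Next, $\lambda e\geq\frac{g-1+w}{g+2}\geq\min\{1,\frac w3\}\geq\frac13\Delta_3$, so $\Sigma_3>0$. If $e=2$, then $2(M(2,2)+\Sigma_2)=(g+1)(\mu-\Delta_2)>0$. If $e=1$, then $2(s_1+\Sigma_2)=g(1-\Delta_2)-\Delta_1\geq1-2w_1>0$.
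\end{proof}

\subsection{Stability for every $m\geq2$}

\begin{theorem}\label{everym}
Suppose that $d\geq20\mu g$, and let $m\geq2$. A pointed curve, whose marked points need not be distinct, is $m$-stable if and only if $w(Q)+\frac12<\mu$ for all $Q\in C$. It is $m$-semistable if and only if $w(Q)+\frac12\leq\mu$ for all $Q\in C$.

The same conclusions hold for arbitrary weights if $d\geq\max\{40g,\,2g-2+\frac32n\}$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{test} with $D_1=Q$, in any degree. So assume that $s(Q)\geq0$ for all $Q$. Then $w\leq n(\mu-\frac12)$, that is, $\mu(N+1-n)\leq d-\frac n2$. If $d\geq2g-2+\frac32n$, this forces $\mu\leq2$. Hence the last statement follows from the first, and we assume $d\geq20\mu g$.

Fix a 1-PS. For a slot $a=(Q,j)$ put $\beta_a=s(Q)+\lambda j\geq0$. By (\ref{trap}), $\cC=\mu X+\sum\beta_a\alpha_a$. Take $\tau$, $Z$, $o_Q$ and $\cU$ from Proposition \ref{compare}.

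If $\tau=0$, then $X\geq0$ and $\cH_m\geq\cC\geq0$. If moreover every $s(Q)$ is positive, then $\cC>0$, because either some $\alpha_a>0$ or $X=W_1>0$.

Now let $\tau>0$. We will show that $\cH_m>0$. Put $\delta=\mu/4$. By Proposition \ref{compare},
\begin{align}
\cH_m&\geq\sum_a\beta_a\alpha_a+\frac\mu2\sum_{a\in\cU}\big(\tau-(1+o_Q)\alpha_a\big)^+-\Big(\mu+\frac12\Big)g\tau\nonumber\\
&\geq\tau\Big(\sum_{a\in\cU}\min\Big\{\delta,\frac{\beta_a}{1+o_Q}\Big\}-\Big(\mu+\frac12\Big)g\Big).\label{last}
\end{align}
Let $\psi(y)=\min\{1,y^+\}$. For $x,o\geq0$ one has $\min\{1,\frac x{1+o}\}\geq1-\psi(1+o-x)$. So the sum in (\ref{last}) is at least $\delta(d-4g+2-\Psi)$, where
\[ \Psi=\sum_{(Q,j)}\psi\Big(y_Q-\frac{j\lambda}{\delta}\Big),\qquad y_Q=1+o_Q-\frac{s(Q)}{\delta}, \]
and the sum runs over all slots. I claim that
\begin{equation}\label{claim}
d-\Psi\geq8g+2g/\mu.
\end{equation}
Substituting this into (\ref{last}) gives $\cH_m\geq\mu\tau/2>0$, as desired.

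If $\lambda=0$, then $g=1$ and $w=0$, so $y_Q=-1$ and $\Psi=0$, and (\ref{claim}) holds. Let $\lambda>0$. Since $\sum_{j\geq0}\psi(y-j)=y^+$, we have $\Psi\leq\max\{1,\delta/\lambda\}\sum_Qy_Q^+$. Since $\delta\leq\mu-\frac12$, we have $(1-s(Q)/\delta)^+\leq w(Q)/(\mu-\frac12)$. Therefore
\[ \Psi\leq\max\Big\{1,\frac\delta\lambda\Big\}\Big(2g-2+\frac w{\mu-1/2}\Big). \]
We now use the identity $\lambda d=\mu(g-1)+w$. If $\lambda\leq\delta$, then
\[ \Psi\leq\frac\mu{4\lambda}\Big(2g-2+\frac{2w}\mu\Big)=\frac d2, \]
so $d-\Psi\geq10g$. If $\lambda\geq\delta$, then $\Psi\leq d-\frac d{2\mu-1}+g-1$, so $d-\Psi\geq9g+5g/\mu$. In both cases (\ref{claim}) follows.
\end{proof}

\subsection{Application to the linearizations used for moduli spaces}
Let $L=(\omega_C(\sum a_iP_i))^{\nu}$, where $\nu\geq1$ and the $\nu a_i$ are nonnegative integers, and suppose that $d\geq2g+4$. The linearization proposed in \cite[\S7.2]{Sw} for constructing Hassett's spaces \cite{Hass} has $w_i=\gamma a_i$, with $\gamma=\nu/(2\nu-1)$. A direct calculation gives $\mu=2\gamma\leq2$. By Theorem \ref{pointwise}, the pointed curve is $m$-stable for large $m$ if and only if
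\[ \sum_{P_i=Q}a_i<1+\frac1{2\nu}\qquad\mbox{for every }Q\in C. \]
By Theorem \ref{everym}, the same is true for every $m\geq2$ once $d\geq40\gamma g$. This covers all smooth weighted pointed stable curves, including those with weights equal to $1$. By comparison, the hypothesis $w_i<\frac12$ allows only $a_i<1-\frac1{2\nu}$.

\section{Additional remarks}\label{remarks}

\subsection{What happens below degree $2g+1$?}
Formula (\ref{Hm}) and Lemma \ref{test} need only that $L$ is very ample and nonspecial and that the $m^{th}$ Hilbert point is defined. Let $C$ be hyperelliptic, and let $G=P_1+P_2$ be a fibre with $P_1\neq P_2$. For $3\leq N\leq g$ put $c=g-N+4$ and
\[ L=cP_1+(N-2)G,\qquad d=g+N. \]
For any points $Q,Q'$ with conjugates $\bar Q,\bar Q'$, we have
\[ \omega_C-L+Q+Q'\sim(c-1)G-cP_1-\bar Q-\bar Q'. \]
This is not effective, because $c-1\leq g$ and so every member of $|(c-1)G|$ is a sum of fibres. Hence $L$ is nonspecial and very ample.

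Apply Lemma \ref{test} to the sequence $P_1,2P_1,\ldots,cP_1,cP_1+G,\ldots,cP_1+(N-2)G$. The codimensions are at most $1,2,\ldots,2,3,\ldots,N$. So $\cC$ and $\cH_m$ are at most
\[ \mu\Big(2g+3+\binom{N-1}2\Big)-\frac{(g+2)^2+(N-2)^2}2-(g+2)w_1-(N-2)w_2. \]
\begin{itemize}
\item For $d=2g-1$ and no marked points, this is $6-\frac g2-\frac6g$. It is negative for all $g\geq11$.
\item For $d=2g$ and two points of weight $w/2$, it is $4(\mu-1)-\frac12gw$. It is negative for $\frac8g\leq w<1$.
\end{itemize}

For $g\geq9$ and $w$ close to $1$, the second example meets the hypotheses printed in Theorem 7.1 of the January 2008 version of \cite{Sw}. So that statement needs a lower bound on the degree. It also needs an exception for plane cubics: with a single marked point at a flex, $S>0$ requires $w_1<\frac38$.

One positive statement does survive for very ample nonspecial $L$ with $e\leq0$. Suppose that all $w(Q)<\frac12$ and that $\mu\geq2-\frac e2$. A divisor $E$ of degree $k\geq 2$ with $H^0(L-E)\neq0$ imposes at least $\max\{2,\frac{k+e}2\}$ conditions, so $M(E)>0$. The same holds when $k=1$, and (\ref{levels}) gives Chow stability.

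\subsection{Can the bound in Theorem \ref{everym} be improved?}
The constant $20$ has not been optimized, but it cannot be replaced by any constant less than $2$. Put equal weights on $e+2$ points. Then (A) reads $\mu(g-1)<\frac d2+g-1$, while the case $k=e+2$ of (B) reads $\mu g<\frac d2+g-1$. So when $\mu g$ is slightly larger than $\frac d2+g-1$, the inequality at each point holds, and yet some pointed curve is not $m$-stable for any $m$.

Theorem \ref{exact} describes the walls of this kind as $m\to\infty$. I have not determined their exact position for a fixed small $m$.

\begin{thebibliography}{MumQ}

\bibitem[AFS]{AFS} Alper, J., M. Fedorchuk and D. I. Smyth. ``Finite Hilbert stability of (bi)canonical curves.'' arXiv:1109.4986.

\bibitem[BS]{BS} Baldwin, E. and D. Swinarski. ``A geometric invariant theory construction of moduli spaces of stable maps.'' arXiv:0706.1381.

\bibitem[GJM]{GJM} Giansiracusa, N., D. Jensen and H.-B. Moon. ``GIT compactifications of $M_{0,n}$ and flips.'' {\it Adv. Math.} {\bf 248} (2013), 242--278.

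\bibitem[Gies]{G} Gieseker, D. {\it Lectures on Moduli of Curves.} Tata Institute Lecture Notes, Springer, 1982.

\bibitem[Go]{Go} Goodwin, A. ``Compact moduli spaces of marked cubic plane curves.'' arXiv:2501.14927.

\bibitem[Hass]{Hass} Hassett, B. ``Moduli spaces of weighted pointed stable curves.'' {\it Adv. Math.} {\bf 173} (2003), 316--352.

\bibitem[LW]{LW} Li, J. and X. Wang. ``Hilbert--Mumford criterion for nodal curves.'' arXiv:1108.1727.

\bibitem[MS]{MS} Morrison, I. and D. Swinarski. ``Gr\"obner techniques for low-degree Hilbert stability.'' {\it Exp. Math.} {\bf 20} (2011), 34--56.

\bibitem[Mum]{Mum} Mumford, D. ``Stability of projective varieties.'' {\it Enseignement Math. (2)} {\bf 23} (1977), 39--110.

\bibitem[MumQ]{MumQ} Mumford, D. ``Varieties defined by quadratic equations.'' In {\it Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), 29--100, Cremonese, 1970.

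\bibitem[Sw]{Sw} Swinarski, D. ``GIT stability of weighted pointed curves.'' arXiv:0801.1288; {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 1737--1770. Statements and numbering are cited from the January 2008 version.

\end{thebibliography}
\end{document}
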